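\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An Optimal Bound for Deterministic Symmetry Breaking\\ in Geometric Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deterministic complexity of maximal independent set and maximal matching in the LOCAL model is known for unit disk graphs~\cite{SW10} and for graphs of bounded arboricity~\cite{BE10,BBKO22}. Intersection graphs of disks of arbitrary radii are neither growth-bounded nor sparse, and they escape both results. We prove that on these graphs the two problems have deterministic complexity $\Theta(\log n/\log\log n)$. The same holds for all string graphs, and for intersection graphs of fat convex sets in $\RR^d$ for every fixed $d\geq2$. The vertices are given no geometric information. The upper bound extends to every hereditary class that excludes an induced minor and has finite asymptotic dimension. It also extends to every problem solved by a sequential greedy algorithm of constant locality, such as $(\deg+1)$-list coloring.
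\end{abstract}

\section{Introduction}\label{sec:intro}

Computing a maximal independent set (MIS) or a maximal matching is the standard test of how far the vertices of a network must look in order to break symmetry. With randomization, $O(\log n)$ rounds have been known to suffice since the work of Luby~\cite{Lub86} and of Alon, Babai and Itai~\cite{ABI86}. Rozho\v{n} and Ghaffari~\cite{RG20} gave the first deterministic polylogarithmic algorithm for MIS, and Ghaffari and Grunau~\cite{GG24} reduced the number of rounds to $\widetilde O(\log^{5/3}n)$. For maximal matching, a recent preprint announces nearly logarithmic time~\cite{Mat26}. In the other direction, deterministic algorithms for either problem need $\Omega(\log n/\log\log n)$ rounds, even on trees~\cite{BBH21,BBKO22}.

Matching bounds are available for two main kinds of networks. The first consists of growth-bounded graphs, in which balls of constant radius contain only boundedly many independent vertices. Unit disk graphs are the basic example. Here Schneider and Wattenhofer~\cite{SW10}, improving on~\cite{KMNW05}, obtained an optimal $O(\log^*n)$-round algorithm. The second consists of graphs of bounded arboricity, where Barenboim and Elkin~\cite{BE10,BE13} achieved $O(\log n/\log\log n)$ rounds. Brandt and Narayanan~\cite{BN25} later developed a general method for trees.

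Once the disks may have different radii, neither approach applies. Disk graphs contain arbitrarily large cliques as well as all trees, and the two can be nested at many scales. Maus, Ruff, Simons and Skretas~\cite{MRSS26} recently obtained fast randomized algorithms for one random family of disk graphs, the hyperbolic random graphs. For arbitrary disk graphs, we know of no deterministic algorithm for MIS or maximal matching that improves on the general bounds.

Formally, we work in the LOCAL model~\cite{Lin92}. The network is a graph $G=(V,E)$ with at most $n$ vertices. Each vertex knows $n$ and has a distinct identifier of $b=O(\log n)$ bits. In every round it exchanges messages of arbitrary size with its neighbors and performs arbitrary computation. The graph is promised to belong to a fixed class, but no representation of it is given. The main examples are the following.
\begin{itemize}
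\item A \emph{string graph} is an intersection graph of curves in the plane. Disk graphs, segment graphs, chordal graphs and planar graphs are string graphs.
\item A \emph{region intersection graph} over a host graph is an intersection graph of connected vertex sets of the host. The string graphs are the region intersection graphs over planar hosts~\cite{Lee17}.
\item A compact convex set in $\RR^d$ of diameter $\delta>0$ is \emph{$\gamma$-fat} if it contains a ball of radius $\delta/\gamma$. We consider intersection graphs of $\gamma$-fat sets, for fixed $d$ and $\gamma\geq2$, with no restriction on their sizes.
\end{itemize}

\medskip
\textbf{Notation.} We put $L:=\log n/\log\log n$ and assume that $n$ is sufficiently large. Unless stated otherwise, $\dist$ is the distance in $G$, and $B(X,t)$ is the set of vertices at distance at most $t$ from a vertex or set $X$. The \emph{weak diameter} of a set is the largest distance between two of its vertices. A set is \emph{$t$-separated} if its vertices are pairwise at distance more than $t$. A \emph{$t$-chain} is a sequence of vertices in which consecutive terms are at distance at most $t$. A class is \emph{hereditary} if it is closed under taking induced subgraphs. An \emph{induced minor} is obtained by deleting vertices and contracting edges. Implicit constants may depend on the class and on all parameters that are declared fixed.

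\subsection{Results}

The problem we solve is to determine the deterministic complexity of MIS and maximal matching on the graphs above. We show (see Corollary~\ref{cor:problems}) that $O(\log n/\log\log n)$ rounds suffice on
\begin{enumerate}[label=(\roman*)]
\item string graphs and, more generally, region intersection graphs over $K_h$-minor-free hosts, for fixed $h$;
\item every hereditary class that excludes an induced minor and has finite asymptotic dimension;
\item intersection graphs of $\gamma$-fat sets in $\RR^d$, for fixed $d$ and $\gamma$.
\end{enumerate}
The known lower bounds for trees make this optimal for each of these classes that contains all trees (see Theorem~\ref{thm:tight}). The upper bound follows from a stronger statement (see Theorem~\ref{thm:main}): every sequential greedy algorithm of constant locality can be simulated in the same number of rounds. Thus $(\deg+1)$-list coloring and $(2\Delta-1)$-edge coloring, where $\Delta$ is the maximum degree, are covered too.

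As in~\cite{BE10,BN25}, we repeatedly peel off parts of the graph so that a potential drops by a polylogarithmic factor in each step. The obstacle is that a peeled part can be dense and complicated, while we can spend only $O(1)$ rounds on it. We overcome this by making each part \emph{slow}, meaning that a path of polylogarithmic length inside it covers only a constant distance in $G$. The rest of the network then provides shortcuts, and a polylogarithmic algorithm on the part can be simulated in constant time. In regions where balls grow quickly, we show that deleting a set of small potential leaves a slow set. The remaining regions have small growth and are handled together at the end.

A second ingredient is the way in which the set to be deleted is found. We describe a randomized local procedure that meets every offending path with reasonable probability, but we never run it. Each vertex computes the probability that it would be chosen, and compares this number with a threshold. Consequently the peeling steps need no symmetry breaking.

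\subsection{Organization}

Section~\ref{sec:prelim} collects the results we quote and establishes the two structural properties that our algorithm uses. The algorithm is presented and analyzed in Section~\ref{sec:upper}. Section~\ref{sec:lower} records the matching lower bound.

\section{Conventions, known results and structural estimates}\label{sec:prelim}

We start with the object that our algorithm computes. We then isolate two properties of a graph class and verify them for the classes in (i)--(iii).

Fix an integer $r\geq1$. A \emph{sequential algorithm of locality $r$} processes the vertices in an arbitrary order. The output of $v$ is a function of the graph induced on $B(v,r)$, with its identifiers and inputs, and of the outputs already produced in that ball. The result must be correct for every order.

Following Ghaffari, Kuhn and Maus~\cite{GKM17}, we simulate such algorithms by choosing a suitable order. A linear order on $X\subseteq V$ has \emph{reach} at most $T$ if the two ends of every increasing $r$-chain in $X$ are at distance at most $T$. To \emph{compute} an order means that each vertex outputs a distinct sequence of integers, and these sequences are compared lexicographically.

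\begin{remark}\label{rem:orders}
Suppose that $X_1,\dots,X_k$ are disjoint and carry orders of reach at most $T_1,\dots,T_k$. An increasing chain in the concatenation of these orders visits each $X_i$ in a single stretch. So the concatenation has reach at most $\sum_i(T_i+r)$.

Moreover, given an order on $V$ of reach at most $T$, a sequential algorithm of locality $r$ can be run in $T+O(r)$ rounds. Indeed, the output of $v$ depends only on the $r$-balls around the vertices from which an increasing $r$-chain leads to $v$.
\end{remark}

We use two distributed algorithms for general graphs.

\begin{lemma}\label{lem:known}
The following can be computed deterministically.
\begin{enumerate}[label=(\alph*)]
\item \textup{\cite{RG20}} In $O(\log^7n)$ rounds, a coloring with $O(\log n)$ colors whose monochromatic components have weak diameter $O(\log^3n)$.
\item \textup{\cite{Lin92}} In $O(\log^*n)$ rounds, a proper coloring with $O(q^2)$ colors of a graph of maximum degree at most $q$.
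\end{enumerate}
\end{lemma}

Apply part (a) to the $r$-th power of $G$, and sort the vertices by color and then by identifier. By Remark~\ref{rem:orders}, this gives an algorithm $\calA_0$ that computes an order on any graph, with running time and reach $O(\log^7n)$.

We call a hereditary class $\calG$ \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(A)] For every $t$ there are $k,D\geq1$ such that every $G\in\calG$ has a $k$-coloring in which the ends of each monochromatic $t$-chain are at distance at most $D$.
\item[(P)] There is an integer $c\geq0$ such that for every integer $\kappa\geq1$ there are integers $R,C\geq1$ with the following property. Let $G\in\calG$, $Z\subseteq V(G)$ and $\ell\geq1$. Let $\calP$ be a family of connected subsets of $B(Z,\kappa)$ that are pairwise at distance more than $4$, each having at most $\ell$ vertices and weak diameter at least $R$. Then $|\calP|\leq C\ell^c|Z|$.
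\end{enumerate}
It will be important that $c$ does not depend on $\kappa$. A class has \emph{asymptotic dimension} at most $k-1$ precisely when (A) holds with the same $k$ for all $t$ (see~\cite{BBE24}). Such colorings were used earlier in the analysis of local approximation algorithms~\cite{BGPW25}. For our examples, (A) is supplied by the following results.

\begin{lemma}\label{lem:asdim}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item String graphs have asymptotic dimension at most $2$~\textup{\cite{Dav25}}. Region intersection graphs over $K_h$-minor-free hosts have asymptotic dimension at most $2^{h-2}-1$~\textup{\cite[Theorem~1.3]{ABD25}}.
\item Intersection graphs of compact convex sets in $\RR^d$ with bounded ratio of diameter to width have asymptotic dimension at most $2d+1$~\textup{\cite[Theorem~1]{DN22}}. In particular, this holds for $\gamma$-fat sets.
\end{enumerate}
\end{lemma}

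Region intersection graphs over $K_h$-minor-free hosts form a hereditary class, and they exclude the $1$-subdivision of $K_h$ as an induced minor~\cite{Lee17}. Hence (i) is a special case of (ii). Further classes of type (ii) are provided by~\cite{HIMW26}.

\begin{remark}\label{rem:spread}
Let $j,x$ be positive integers. A connected set of weak diameter at least $jx$ contains $j+1$ vertices that are pairwise at distance at least $x$. This is because the distance from a fixed vertex changes by at most one along an edge.
\end{remark}

We now turn to (P). The reason behind the next lemma is that too many long sets near $Z$, together with their links to $Z$, would form a subdivision of a dense graph.

\begin{lemma}\label{lem:inducedminor}
Let $H$ be a graph. A hereditary class that satisfies \textup{(A)} and excludes $H$ as an induced minor satisfies \textup{(P)} with $c=0$.
\end{lemma}

\begin{proof}
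By Mader's theorem~\cite{Mad67}, there is an integer $\mu\geq1$ such that every graph $\Gamma$ with more than $\mu|V(\Gamma)|$ edges has $H$ as a minor. Put $\tau:=2\mu$. Take $k,D$ from (A) with $t=2\kappa+1$, fix a corresponding coloring of $G$, and let $R:=k\tau(D+2\kappa+3)$.

By Remark~\ref{rem:spread}, each $P\in\calP$ has $k\tau$ vertices that are pairwise at distance at least $D+2\kappa+3$. Join each of them to $Z$ by a shortest path. Among these paths choose $\tau$ whose ends in $Z$ have the same color. We call them the \emph{legs} of $P$, and call this color the color of $P$. Each leg has at most $\kappa+1$ vertices, and distinct legs of $P$ are at distance at least $D+3$.

We thin out $\calP$ in three steps, using that every vertex is within distance $2$ of at most one member. First, discard the at most $|Z|$ members that are within distance $2$ of $Z$. Second, keep only the members of the most frequent color. Third, say that $P$ \emph{disturbs} $P'\neq P$ if a leg of $P$ comes within distance $2$ of $P'$. Each member disturbs at most $\tau(\kappa+1)$ others. Hence at least a fraction $1/(2\tau(\kappa+1)+1)$ of the remaining members form a family $\calP'$ in which no member disturbs another. It suffices to prove that $|\calP'|\leq|Z|$.

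Follow each leg of each $P\in\calP'$ from its end in $Z$, and stop at the first vertex $y$ with $\dist(y,P)=2$. Choose a neighbor $y'$ of $y$ with $\dist(y',P)=1$, and call it a \emph{connector}. Let $W$ be the union of all these truncated legs. The only vertices of $W$ within distance $2$ of $P$ are the $\tau$ stopping vertices of $P$. Therefore $W$ is at distance at least $2$ from every member of $\calP'$, and $y$ is the only neighbor of $y'$ in $W$. The connectors are distinct and pairwise nonadjacent, and each is adjacent to exactly one member of $\calP'$.

Every component of $G[W]$ meets $Z$, so there are at most $|Z|$ components. Distinct truncated legs of $P$ lie in distinct components. Otherwise a path in $G[W]$ would join their ends in $Z$. Replacing each inner vertex of this path by the end in $Z$ of a leg through it, we would get a monochromatic $(2\kappa+1)$-chain whose ends are more than $D$ apart.

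Now contract each member of $\calP'$ and each component of $G[W]$, keep the connectors, and delete all other vertices. The result is the $1$-subdivision of a simple bipartite graph $\Gamma$ with $2\mu|\calP'|$ edges and at most $|\calP'|+|Z|$ vertices. If $|\calP'|>|Z|$, then $H$ is a minor of $\Gamma$. Every minor of $\Gamma$ is an induced minor of its $1$-subdivision, since an edge can be removed by deleting its subdivision vertex. Thus $H$ would be an induced minor of $G$, a contradiction.
\end{proof}

Ball graphs in $\RR^3$ exclude no induced minor, so fat sets need a different argument. We use volume. The device of passing to the first large object on a short path also appears in~\cite{DN22}.

\begin{lemma}\label{lem:fat}
Intersection graphs of $\gamma$-fat sets in $\RR^d$ satisfy \textup{(P)} with $c=d$.
\end{lemma}

\begin{proof}
We identify vertices with the objects that represent them, and call the Euclidean diameter of an object its \emph{size}. We first note that for $x\geq1$ and $\rho>0$,
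\begin{equation}\label{eq:volume}
\text{a ball of radius $x\rho$ meets at most $(2\gamma x)^d$ pairwise disjoint objects of size at least $\rho$.}
\end{equation}
Indeed, shrink each such object towards a point that it shares with the ball, until its size is $\rho$. By convexity, this shows that the object contains a ball of radius $\rho/\gamma$ inside the concentric ball of radius $2x\rho$. Comparing volumes gives~\eqref{eq:volume}.

Let $N:=\lceil(2\gamma(2\kappa+1))^d\rceil$ and $R:=N(4\kappa+2)$. For $z\in Z$, let $\delta_z$ be the largest size of an object in $B(z,\kappa)$. Assign each $P\in\calP$ to a vertex $z\in Z$ that minimizes $\delta_z$ subject to $P\cap B(z,\kappa)\neq\emptyset$.

Suppose that $P$ is assigned to $z$, and write $\delta=\delta_z$. We claim that $P$ contains an object of size at least $\delta/\ell$. If not, the union of the objects in $P$ has Euclidean diameter less than $\delta$. By the choice of $z$, each $v\in P$ is joined by a path with at most $2\kappa$ edges to an object of size at least $\delta$. Let $g(v)$ be the first such object on this path. All the objects $g(v)$ meet the ball of radius $(2\kappa+1)\delta$ around a fixed point of the union. By Remark~\ref{rem:spread}, $P$ has $N+1$ vertices $v$ that are pairwise at distance at least $4\kappa+2$. Their objects $g(v)$ are pairwise at distance at least $2$ in $G$, and hence disjoint. This contradicts~\eqref{eq:volume} and proves the claim.

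Start at a vertex of $P\cap B(z,\kappa)$, and follow a path in $P$ to the first object of size at least $\delta/\ell$. This object meets the ball of radius $(\kappa+2)\delta$ around a fixed point of $z$. The objects obtained from different members of $\calP$ are disjoint. By~\eqref{eq:volume}, at most $(2\gamma(\kappa+2)\ell)^d$ members are assigned to $z$.
\end{proof}

Together, Lemmas~\ref{lem:asdim}, \ref{lem:inducedminor} and~\ref{lem:fat} show that all the classes in (i)--(iii) are admissible.

\section{The upper bound on the number of rounds}\label{sec:upper}

Throughout this section $\calG$ is a fixed admissible class, $G\in\calG$, and $r\geq1$ is fixed. With $c$ as in (P), we set
\[
\sigma:=2r+1,\qquad s:=2\sigma+8,\qquad a:=c+5 .
\]
Our potential is $\pi(X)$, the largest size of an $s$-separated subset of $X$. It is monotone and subadditive, and it is additive over sets that are pairwise at distance more than $s$. A \emph{polylogarithmic parameter} is a number $\lambda=\lceil\log^\eta n\rceil$ with $\eta>0$ fixed.

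We first treat the two kinds of sets into which $V$ will be split. A set $F\subseteq V$ is \emph{$(\lambda,R)$-slow} if the ends of every $\sigma$-chain in $F$ with at most $\lambda$ steps are at distance less than $R$. On such a set, any algorithm is accelerated by a factor of order $\lambda$.

\begin{lemma}\label{lem:slow}
Suppose that an algorithm $\calA$ computes an order on every graph of $\calG$, with running time and reach at most $T$. Let $R$ be fixed, and let $F$ be a $(\lambda,R)$-slow set whose vertices know that they belong to it. Then an order on $F$ can be computed with running time and reach $O(1+T/\lambda)$.
\end{lemma}

\begin{proof}
The graph $G':=G[B(F,r)]$ belongs to $\calG$. Take a path with $j$ edges in $G'$, and replace each of its vertices by a vertex of $F$ within distance $r$. This gives a $\sigma$-chain in $F$ with $j$ steps. Cutting the chain into pieces with at most $\lambda$ steps shows that
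\begin{equation}\label{eq:shortcut}
\dist_{G'}(u,v)\leq j\quad\Longrightarrow\quad\dist(u,v)\leq R\lceil j/\lambda\rceil+2r .
\end{equation}
Hence, in $O(1+T/\lambda)$ rounds of $G$, every vertex of $F$ learns its $T$-neighborhood in $G'$. It then computes the output that $\calA$ would give it on $G'$.

Restrict the resulting order to $F$. A path of length at most $r$ between two vertices of $F$ lies in $G'$. So an increasing $r$-chain in $F$ is also an increasing $r$-chain of $G'$, and its ends are at distance at most $T$ in $G'$. The bound on the reach now follows from~\eqref{eq:shortcut}.
\end{proof}

The second kind of set has small growth. The next lemma adapts the bit-comparison argument of Schneider and Wattenhofer~\cite{SW10}. We give a proof because we need a running time that is polynomial in the growth at one fixed radius.

\begin{lemma}\label{lem:growth}
Let $J$ be a network in which no ball of radius $3$ contains more than $q$ independent vertices, where $q$ is known. In $O(q^3\log\log n\,\log^*n)$ rounds one can color $J$ with $O(q^2)$ colors so that all monochromatic components have weak diameter at most $2$ in $J$.
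\end{lemma}

\begin{proof}
Call a coloring of an induced subgraph of $J$ \emph{good} if its monochromatic components have weak diameter at most $2$ in $J$. We first find a good coloring with many colors, and then reduce their number.

For $i=1,\dots,q$, each vertex $v$ computes a number $p_i(v)\in\{0,\dots,b\}$ as follows. Let $J_i$ be the spanning subgraph of $J$ formed by the edges whose ends agree on $p_1,\dots,p_{i-1}$. Let $m_1(v)$ and $m_2(v)$ be the smallest identifiers within distance $1$ and $2$ of $v$ in $J_i$, respectively. If they are equal, put $p_i(v)=0$. Otherwise, let $p_i(v)$ be the position of the most significant bit in which they differ. Note that
\begin{equation}\label{eq:minima}
m_2(u)\leq m_1(u')\qquad\text{whenever $u,u'$ are adjacent in $J_i$.}
\end{equation}

Fix $v$, and let $Q_i$ be its component in $J_i$, so that $Q_1\supseteq\dots\supseteq Q_{q+1}$. Consider step $i$. If $p_i(v)=0$, then $m_1=m_2$ on $Q_{i+1}$, so $m_1$ is constant on $Q_{i+1}$ by~\eqref{eq:minima}. Thus $Q_{i+1}$ lies in the closed neighborhood of one vertex and has weak diameter at most $2$.

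If $p_i(v)>0$, then for each $u\in Q_{i+1}$ there is a string $x_u$ of length $p_i(v)-1$ such that $m_1(u)$ begins with $x_u1$ and $m_2(u)$ begins with $x_u0$. By~\eqref{eq:minima}, $x_u$ is constant on $Q_{i+1}$. Let $w_i\in Q_i$ be the vertex with identifier $m_2(v)$. This identifier is smaller than $m_1(u)$ for every $u\in Q_{i+1}$. Since $J_i$ and $J$ have the same edges inside $Q_i$, the vertex $w_i$ is neither in $Q_{i+1}$ nor adjacent to it in $J$.

Consequently, if $p_1(v),\dots,p_q(v)$ were all positive, then $w_1,\dots,w_q,v$ would be $q+1$ independent vertices within distance $2$ of $v$. So some $p_i(v)$ is zero, and $(p_1,\dots,p_q)$ is a good coloring. It is computed in $O(q)$ rounds, and its colors can be written with $m=q\lceil\log_2(b+1)\rceil=O(q\log\log n)$ bits.

Next, suppose that $J[X]$ has a good coloring with $k$ colors. Go through the colors in turn, and let each monochromatic component greedily extend the current independent set. After $O(k)$ rounds we have an MIS of $J[X]$. Every other vertex of $X$ joins an adjacent vertex of this MIS, which partitions $X$ into stars. Adjacent stars have centers at distance at most $3$, so each star is adjacent to fewer than $q$ others. By Lemma~\ref{lem:known}(b), in $O(\log^*n)$ rounds we properly color the stars with $k_0=O(q^2)$ colors. This is again a good coloring of $J[X]$.

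Finally, for a string $x$, let $X_x$ be the set of vertices whose $m$-bit color begins with $x$. If $x$ has length $m$, then the constant coloring of $J[X_x]$ is good. Good $k_0$-colorings of $J[X_{x0}]$ and $J[X_{x1}]$ give a good $2k_0$-coloring of $J[X_x]$, which we reduce to $k_0$ colors as above. Strings of equal length are treated in parallel. After $O(m(k_0+\log^*n))$ rounds we reach the empty string.
\end{proof}

To split the graph we need a random family of small, well separated clusters. We obtain it by refining the random clustering of Linial and Saks~\cite{LS93} with the help of (A). The algorithm will use only the distribution of this family.

\begin{lemma}\label{lem:clusters}
For every integer $t\geq1$ there is $D_0=D_0(t)$ such that, for every polylogarithmic parameter $\lambda$, there is a random family $\calC$ of subsets of $V$, called clusters, with the following properties.
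\begin{enumerate}[label=(\alph*)]
\item Clusters have weak diameter at most $D_0$, and distinct clusters are at distance more than $t$.
\item For each $v\in V$, the ball $B(v,t)$ is contained in a cluster with probability at least $1/\lambda$.
\item In $O(L)$ rounds, each vertex $v$ can deterministically compute $\Pr(K\in\calC)$ for all sets $K\ni v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta:=\lambda^{-1/(6t)}$, and let $M$ be the least integer with $n\theta^M\leq\theta^{3t}/2$. Then $M=O(L)$. Take independent random integers $h_u\geq0$, $u\in V$, with $\Pr(h_u\geq j)=\theta^j$, and put $\bar h_u:=\min\{h_u,M\}$. The \emph{leader} of $v$ is the vertex $u$ of largest identifier with $\dist(u,v)\leq\bar h_u$. We call $v$ \emph{deep} if its leader $u$ satisfies $\dist(u,v)\leq\bar h_u-3t$.

Two deep vertices at distance at most $3t$ have the same leader, since the leader of each is a candidate for the other. If the $h_u$ were not truncated, then by memorylessness $v$ would be deep with probability exactly $\theta^{3t}$, conditionally on its leader. The truncation has an effect with probability at most $n\theta^M$. Hence $v$ is deep with probability at least $\theta^{3t}/2=\lambda^{-1/2}/2$.

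Take $k,D$ from (A) for the scale $3t$. To each vertex $u$ associate the lexicographically first $k$-coloring of $G[B(u,M+3t)]\in\calG$ that is as in (A). Let $u$ also choose one of the $k$ colors, uniformly and independently. A vertex is \emph{selected} if it is deep and, in the coloring of its leader, has the color chosen by that leader. Each vertex is selected with probability at least $\lambda^{-1/2}/(2k)\geq1/\lambda$.

Partition the selected vertices into \emph{cores}, placing two of them in the same core if a $3t$-chain of selected vertices joins them. All vertices of a core have the same leader $u$ and lie in $B(u,M)$. So a $3t$-chain in the core is a monochromatic $3t$-chain of $G[B(u,M+3t)]$, and the core has weak diameter at most $D$.

The clusters are the sets $B(Q,t)$, where $Q$ is a core. Distinct cores are at distance more than $3t$, so (a) holds with $D_0=D+2t$. If $v$ is selected, then $B(v,t)$ lies in a cluster, which gives (b). Finally, the cluster containing $v$, if any, is determined by the graph and the random choices within distance $2M+O(1)$ of $v$. This gives (c).
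\end{proof}

We come to the main lemma. It divides any set into a part of small growth, a slow part, and a remainder whose potential is much smaller. The last bound is local, which will be needed in the proof of the theorem.

\begin{lemma}\label{lem:main}
For every integer $\kappa\geq1$ there are integers $R=R(\kappa)$ and $D=D(\kappa)$ such that the following holds for every polylogarithmic parameter $\lambda$. After $O(L)$ rounds of preprocessing that depend only on $G$, $\kappa$ and $\lambda$, any set $U\subseteq V$ can be deterministically partitioned in $O(1)$ rounds into sets $X$, $F$ and $U'$ such that
\begin{enumerate}[label=(\alph*)]
\item $\pi(U\cap B(v,\kappa))\leq\lambda^a$ for every $v\in X$;
\item $F$ is $(\lambda,R)$-slow;
\item $\pi(U'\cap W)\leq\lambda^{-1}\,\pi(U\cap B(W,D))$ for every $W\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ consist of all $v\in U$ that satisfy the inequality in (a), and put $Y:=U\setminus X$. Take $R$ and $C$ from (P) for the radius $\kappa':=2\kappa+s+\sigma$. Call a $\sigma$-chain $v_0,\dots,v_j$ in $Y$ \emph{fast} if $j\leq\lambda$, $\dist(v_0,v_j)\geq R$, and all its vertices lie in $B(v_0,R+\sigma)$. Every $\sigma$-chain in $Y$ with at most $\lambda$ steps whose ends are at distance at least $R$ has a fast initial segment. So for (b) it suffices that $U'$ meets every fast chain.

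\smallskip
\emph{A small set meeting the fast chains.} We claim that every $Y_0\subseteq Y$ has a subset $S^*$ that meets all fast chains contained in $Y_0$ and satisfies
\begin{equation}\label{eq:opt}
\pi(S^*)\leq C'\lambda^{-4}\,\pi(U\cap B(Y_0,\kappa)),\qquad\text{where } C':=C(2\sigma)^{c+1}.
\end{equation}
Let $Z$ be a maximal $(2\kappa+s)$-separated subset of $Y_0$. The sets $U\cap B(z,\kappa)$, $z\in Z$, are pairwise at distance more than $s$, and each has potential more than $\lambda^a$. Hence
\begin{equation}\label{eq:hubs}
|Z|\leq\lambda^{-a}\,\pi(U\cap B(Y_0,\kappa)).
\end{equation}
For each fast chain in $Y_0$, join consecutive vertices by shortest paths of $G$. This gives a connected subset of $B(Z,\kappa')$ with at most $2\sigma\lambda$ vertices and weak diameter at least $R$. Choose a maximal family of these sets that are pairwise at distance more than $4$, and let $Q$ be its union. By (P), $|Q|\leq C'\lambda^{c+1}|Z|$.

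By maximality, $S^*:=Y_0\cap B(Q,\sigma+4)$ meets every fast chain in $Y_0$. A ball of radius $\sigma+4=s/2$ contains at most one vertex of an $s$-separated set, so $\pi(S^*)\leq|Q|$. Since $a=c+5$, the bound~\eqref{eq:opt} follows from~\eqref{eq:hubs}.

\smallskip
\emph{The definition of $U'$.} Let $\calC$ and $D_0$ be given by Lemma~\ref{lem:clusters} with $t:=\max\{R+\sigma,s\}$. The preprocessing is the computation in part (c) of that lemma. For $K\subseteq V$, let $S_K$ be a subset of $K\cap Y$ of minimum potential among those that meet every fast chain contained in $K$. Ties are broken lexicographically by identifiers. Define the random set $S:=\bigcup_{K\in\calC}S_K$, and put
\[
x_v:=\Pr(v\in S)=\sum_{K:\,v\in S_K}\Pr(K\in\calC),\qquad
U':=\Big\{v\in Y: x_v\geq\frac1{\lambda(\lambda+1)}\Big\},\qquad F:=Y\setminus U' .
\]
Only sets $K\subseteq B(v,D_0)$ contribute to $x_v$. For these, $S_K$ is determined by $G$ and $U$ within constant distance of $v$. So the partition is computed in $O(1)$ rounds.

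A fast chain lies in $B(v_0,t)$. With probability at least $1/\lambda$ it is therefore contained in a cluster, and then it meets $S$. Thus the values $x_v$ on its at most $\lambda+1$ vertices sum to at least $1/\lambda$, and one of these vertices is in $U'$. This proves (b).

\smallskip
\emph{The potential of $U'$.} Given $W$, apply the claim to $Y_0:=Y\cap B(W,D_0)$. If a cluster $K$ meets $W$, then $K\cap Y\subseteq Y_0$. In that case $S^*\cap K$ meets every fast chain in $K$, so $\pi(S_K)\leq\pi(S^*\cap K)$. Distinct clusters are at distance more than $s$. Hence, for every outcome of $\calC$,
\[
\pi(S\cap W)\leq\sum_{K\in\calC,\ K\cap W\neq\emptyset}\pi(S^*\cap K)\leq\pi(S^*).
\]
For any $s$-separated set $I\subseteq U'\cap W$ we get
\[
\frac{|I|}{\lambda(\lambda+1)}\leq\sum_{v\in I}x_v=\mathbb{E}\,|I\cap S|\leq\pi(S^*).
\]
Combining this with~\eqref{eq:opt} gives $\pi(U'\cap W)\leq2C'\lambda^{-2}\pi(U\cap B(W,D_0+\kappa))$. Since $\lambda\geq2C'$ for large $n$, part (c) holds with $D:=D_0+\kappa$. Neither $R$ nor $D$ depends on $\lambda$.
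\end{proof}

We write $\textsc{Split}(U,\kappa,\lambda)$ for the triple $(X,F,U')$ given by Lemma~\ref{lem:main}.

\begin{remark}\label{rem:union}
Suppose that $(X_i,F_i,U_i)=\textsc{Split}(U_{i-1},\kappa,\lambda)$ for $i=1,\dots,k$, and let $X=X_1\cup\dots\cup X_k$. Then $\pi(X\cap B(v,\kappa/2))\leq\lambda^a$ for every $v\in V$. To see this, take the least $i$ for which $X_i$ meets $B(v,\kappa/2)$, and a vertex $u$ in the intersection. Then $X\cap B(v,\kappa/2)\subseteq U_{i-1}\cap B(u,\kappa)$, and Lemma~\ref{lem:main}(a) applies.
\end{remark}

One value of $\lambda$ cannot serve all purposes. The parameter must be large for the slow sets to be handled in constant time, and small for Lemma~\ref{lem:growth} to be fast. We therefore split in two phases. The second phase produces only a constant number of slow sets, and we can afford to treat them recursively.

\begin{algorithm}[t]
\caption{The algorithm $\calA_{j+1}$, built from $\calA_j$}\label{alg:order}
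\begin{algorithmic}[1]
\State Run the preprocessing of Lemma~\ref{lem:main} for $(\kappa_1,\lambda_1)$ and for $(\kappa_2,\lambda_2)$
\State $U_0\gets V$
\For{$i=1,\dots,k_1$} \Comment{first phase}
\State $(X_i,F_i,U_i)\gets\textsc{Split}(U_{i-1},\kappa_1,\lambda_1)$
\EndFor
\State $U'_0\gets X_1\cup\dots\cup X_{k_1}$
\For{$i=1,\dots,k_2$} \Comment{second phase}
\State $(X'_i,F'_i,U'_i)\gets\textsc{Split}(U'_{i-1},\kappa_2,\lambda_2)$
\EndFor
\State $X'\gets X'_1\cup\dots\cup X'_{k_2}$
\State In parallel, order each $F_i$ by Lemma~\ref{lem:slow} with $\calA_0$, each $F'_i$ by Lemma~\ref{lem:slow} with $\calA_j$, and $X'$ by Lemma~\ref{lem:growth}
\State \Return the concatenation of the orders on $F_1,\dots,F_{k_1},F'_1,\dots,F'_{k_2},X'$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\calG$ be an admissible class and let $r\geq1$ be fixed. There is a deterministic LOCAL algorithm that computes, on every $G\in\calG$, an order on $V$ with running time and reach $O(\log n/\log\log n)$. Consequently, every sequential algorithm of locality $r$ can be simulated deterministically on $\calG$ in $O(\log n/\log\log n)$ rounds.
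\end{theorem}

\begin{proof}
With $D(\cdot)$ as in Lemma~\ref{lem:main}, define
\begin{align*}
\lambda_2&:=\lceil\log^{1/(4a)}n\rceil, & \kappa_2&:=6s, & k_2&:=32a^2,\\
\lambda_1&:=\lceil\log^7n\rceil, & \kappa_1&:=2k_2D(\kappa_2), & k_1&:=\lfloor\log n/\log\lambda_1\rfloor+1 .
\end{align*}
Here $\kappa_1$, $\kappa_2$ and $k_2$ are constants, and $k_1=O(L)$. Suppose that $\calA_j$ computes an order on every graph of $\calG$, with running time and reach at most $T_j$. Recall that $T_0=O(\log^7n)$. Let $\calA_{j+1}$ be Algorithm~\ref{alg:order}.

We first check that the sets in its last line partition $V$. Lemma~\ref{lem:main}(c) with $W=V$ gives $\pi(U_{k_1})\leq n\lambda_1^{-k_1}<1$, so $U_{k_1}$ is empty. By Remark~\ref{rem:union}, $\pi(U'_0\cap B(v,\kappa_1/2))\leq\lambda_1^a$ for every $v$. Applying Lemma~\ref{lem:main}(c) $k_2$ times, starting from $W=\{v\}$, we obtain
\[
\pi(U'_{k_2}\cap\{v\})\leq\lambda_2^{-k_2}\,\pi\big(U'_0\cap B(v,k_2D(\kappa_2))\big)\leq\frac{\lambda_1^a}{\lambda_2^{k_2}}\leq\frac{2^a\log^{7a}n}{\log^{8a}n}<1 .
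\]
So $U'_{k_2}$ is empty as well. The preprocessing and the two phases take $O(L)$ rounds in total.

Each $F_i$ is $(\lambda_1,R(\kappa_1))$-slow. By Lemma~\ref{lem:slow}, it is ordered with running time and reach $O(1+T_0/\lambda_1)=O(1)$. Similarly, each $F'_i$ is ordered with running time and reach $O(1+T_j/\lambda_2)$.

To order $X'$, let $J$ be the graph on $X'$ in which two vertices are adjacent if their distance in $G$ is at most $s$. One round of $J$ is simulated by $s$ rounds of $G$. The independent sets of $J$ are the $s$-separated subsets of $X'$, and $\kappa_2/2=3s$. So by Remark~\ref{rem:union}, $J$ satisfies the hypothesis of Lemma~\ref{lem:growth} with $q=\lambda_2^a=O(\log^{1/4}n)$. The coloring of that lemma is found in $O(\log^{3/4}n\,\log\log n\,\log^*n)=O(L)$ rounds. Sort $X'$ by color and then by identifier. Since $r\leq s$, a monochromatic $r$-chain lies in one monochromatic component of $J$, and its ends are at distance at most $2s$ in $G$. By Remark~\ref{rem:orders}, this order has reach $O(q^2)=O(L)$.

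Using Remark~\ref{rem:orders} once more, we conclude that $\calA_{j+1}$ has running time and reach
\[
T_{j+1}=O(L)+k_1\cdot O(1)+k_2\cdot O(1+T_j/\lambda_2)=O\big(L+T_j\log^{-1/(4a)}n\big).
\]
Hence $T_j=O(L+\log^{7-j/(4a)}n)$ for each fixed $j$, and $\calA_{28a}$ is the required algorithm. The last assertion of the theorem follows from Remark~\ref{rem:orders}.
\end{proof}

The bounds announced in the introduction are immediate consequences.

\begin{corollary}\label{cor:problems}
On each of the classes in \textup{(i)--(iii)}, a maximal independent set, a maximal matching, a $(\deg+1)$-list coloring and a $(2\Delta-1)$-edge coloring can be computed deterministically in $O(\log n/\log\log n)$ rounds.
\end{corollary}

\begin{proof}
These classes are admissible by Section~\ref{sec:prelim}. The usual greedy algorithms for MIS and list coloring have locality $1$. For maximal matching, a vertex that is still unmatched at its turn outputs the identifier of an unmatched neighbor, if there is one, and is matched to it. For edge coloring, a vertex greedily colors its incident edges that are still uncolored. Both rules have locality $2$, so Theorem~\ref{thm:main} applies.
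\end{proof}

\section{The lower bound on the number of rounds}\label{sec:lower}

No new argument is needed in the opposite direction. We rely on the following result, which was proved by round elimination.

\begin{lemma}[\cite{BBH21,BBKO22}]\label{lem:trees}
Every deterministic LOCAL algorithm that computes an MIS, or a maximal matching, on all trees with at most $n$ vertices needs $\Omega(\log n/\log\log n)$ rounds.
\end{lemma}

\begin{theorem}\label{thm:tight}
MIS and maximal matching have deterministic LOCAL complexity $\Theta(\log n/\log\log n)$ on every admissible class that contains all trees. In particular, this holds for disk graphs, for string graphs, for region intersection graphs over $K_h$-minor-free hosts with fixed $h\geq3$, and for intersection graphs of $\gamma$-fat sets in $\RR^d$ with fixed $d\geq2$ and $\gamma\geq2$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}, as in Corollary~\ref{cor:problems}, and the lower bound is Lemma~\ref{lem:trees}. It remains to see that the listed classes contain all trees. A tree is represented by disks if we attach its vertices one at a time, each as a sufficiently small disk touching only its parent. The balls in $\RR^d$ with the same centers and radii represent the same tree, and balls are $2$-fat. Finally, a tree is a region intersection graph over its own $1$-subdivision, with the closed neighborhoods of the original vertices as regions.
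\end{proof}

\section{Conclusion}

We have determined the deterministic LOCAL complexity of MIS and maximal matching on string graphs and on intersection graphs of fat convex sets in dimension at least two. It is $\Theta(\log n/\log\log n)$, the same as on trees. For the coloring problems we obtain only the upper bound. Our algorithm uses large messages and exhaustive local search, and we do not know whether the same bound holds with messages of $O(\log n)$ bits. The randomized complexity of MIS on disk graphs also remains to be determined.

\end{document}
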